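\documentclass{amsart}

\usepackage{amssymb, enumitem}
\usepackage[colorlinks]{hyperref}
\usepackage[capitalize]{cleveref}
\crefname{conjecture}{Conjecture}{Conjectures}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\NSym}{\mathrm{NSym}}
\newcommand{\SG}{\mathfrak S}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\ch}{ch}

\title[Positive formulas for rank-selected homology]
{A composition method for Sundaram's $h$-positivity conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We carry the composition method of Wang and Zhou from graph colorings over to poset homology. For the poset of partitions of a $2n$-set into $2,4,\dots,2k$ blocks, we obtain a positive $h_I$-expansion of the Frobenius characteristic of the homology, indexed by compositions $I$. This proves a 1994 conjecture of Sundaram for all $n$ and $k$; the case $k=n-1$ is due to Joseph. We determine which functions $h_\lambda$ occur, and show that the positivity always fails for sets of odd size. A similar argument confirms two conjectures of Sundaram on subword order.
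\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In \cite{Sta82}, Stanley attached a representation to every set of ranks of a Cohen--Macaulay poset with a group action, namely the top homology of the subposet formed by these ranks. For the Boolean lattice one obtains the ribbon representations of the symmetric group. The lattice $\Pi_N$ of partitions of an $N$-set is much harder, since a single rank already involves the plethysms $h_a[h_b]$. Sundaram \cite{Sun94} found a plethystic recurrence for its rank-selected homology. The multiplicity of the trivial representation was studied further by Hanlon and Hersh \cite{HH03}, and stability by Hersh and Reiner \cite{HR17}.

One family of rank selections behaves remarkably well. For $0\le 2k<N$, let $\Pi_N(k)$ be the subposet of $\Pi_N$ consisting of the partitions with $2,4,\dots,2k$ blocks. Let $\beta_{N,k}$ be the Frobenius characteristic of the action of $\SG_N$ on its top reduced homology. Sundaram \cite{Sun94} discovered that
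\begin{equation}\label{def:b}
\beta_{2n,\,n-1}=\sum_{i}b_i(n)\,h_2^i\,h_1^{2n-2i}
\end{equation}
for some integers $b_i(n)$, which she computed by an alternating recurrence. She made the following conjecture, see also her problem list \cite{Sun16}.

\begin{conjecture}[Sundaram]\label{conj:even}
For $1\le k\le n-1$, the symmetric function $\beta_{2n,k}$ is $h$-positive. In other words, the homology of $\Pi_{2n}(k)$ is a sum of permutation modules induced from Young subgroups.
\end{conjecture}

The $h$-positivity is not visible from the chains of the poset, whose stabilizers need not be Young subgroups. Even the small case
\[
\beta_{6,1}=h_5h_1+h_4h_2+h_2[h_3]-h_6=2h_4h_2
\]
requires a cancellation between nonisomorphic orbits. In his thesis, Joseph \cite{Jos01} used the involution principle to prove that $b_i(n)\ge0$. This is the case $k=n-1$. To the best of our knowledge, \cref{conj:even} has remained open for general $k$.

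Sundaram \cite{Sun21} later met a similar phenomenon in subword order. Let $A$ be an alphabet of size $n\ge2$. For a nonempty finite set $S$ of positive integers, let $A^*_S$ be the set of words over $A$ with lengths in $S$, ordered by containment as subsequences. The group $\SG_n$ acts by permuting the alphabet. Denote the top reduced homology of $A^*_S$ by $M_S$. She proved the statements below with ``integer'' in place of ``nonnegative integer,'' and she proved them in full for several families of sets $S$.

\begin{conjecture}[Sundaram]\label{conj:subword}
Let $n$ and $S$ be as above.
\begin{enumerate}
\item The module $M_S$ is a nonnegative integer combination of positive tensor powers of the reflection representation of $\SG_n$.
\item The function $\ch M_S+(-1)^{\abs S}s_{(n-1,1)}$ is a nonnegative integer combination of the functions $h_1^dh_{n-d}$ with $d\ge2$.
\end{enumerate}
\end{conjecture}

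Our approach comes from the theory of chromatic symmetric functions, where the corresponding property is $e$-positivity. The \emph{composition method} of Wang and Zhou \cite{WZ24} lifts a symmetric function to the algebra $\NSym$ of noncommutative symmetric functions. One cancels terms while they are still indexed by compositions, and sorts the parts only at the end. That theory has since advanced quickly: see Hikita \cite{Hik24} for the Stanley--Stembridge conjecture, Vailaya \cite{Vai26} for proper circular arc graphs, and Wang and Wang \cite{WW26} for the Schur positivity of three-legged spiders. Those results do not concern rank-selected homology.

In this paper, we prove both conjectures. Our formula for \cref{conj:even} reads
\begin{equation}\label{fml:intro}
\beta_{2n,k}=\sum_{I\vDash 2n}c_k\bigl(\pi(I)\bigr)\,h_I.
\end{equation}
Here $\pi(I)$ records the parities of the parts of $I$, and $c_k(J)$ counts certain walks that end at $J$, see \cref{def:c}. The proof goes as follows.
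\begin{description}
\item[Step 1] Lift the plethysm in Sundaram's recurrence to a substitution on compositions whose parts are $1$ and $2$.
\item[Step 2] Break this substitution into elementary moves, and label each move by the position at which it occurs. This step needs the order of the parts, which is lost in the commutative setting.
\item[Step 3] Group the sequences of moves by their increasing runs. The alternating sum in the recurrence then telescopes.
\end{description}
The principle behind Step~3 is classical. It is MacMahon's inclusion--exclusion for descent sets, and it underlies lexicographic shellability \cite{Bjo80}; see Gonz\'alez D'Le\'on and Wachs \cite{GW26} for a recent application to $e$-positivity. Labeling the poset $\Pi_N$ itself gives the dimension of the homology. We label the steps of the plethystic recurrence instead, and this gives the character.

\cref{sec:prelim} collects the background and carries out the first two steps. In \cref{sec:formulas} we prove \cref{fml:intro}, find its support, treat sets of odd size, and settle \cref{conj:subword}. \cref{sec:appendix} identifies the numbers $b_i(n)$, up to powers of $2$, with a $\gamma$-vector of alternating permutations. All our results concern characters, and we do not construct permutation bases of the homology.

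\section{Preliminaries}\label{sec:prelim}

We fix notation, recall two facts on rank-selected homology, and introduce the operators that do the counting. Homology is taken over $\mathbb Q$.

\subsection{Compositions and partitions}
We write $I=i_1\dotsm i_s\vDash n$ if $I$ is a sequence of positive integers with sum $\abs I=n$. The empty composition is $\epsilon$, and $2^k$ stands for $k$ parts equal to $2$. Let $m_j(I)$ be the number of parts equal to $j$. For nonempty compositions $I=i_1\dotsm i_s$ and $J=j_1\dotsm j_t$, we put
\[
IJ=i_1\dotsm i_sj_1\dotsm j_t
\quad\text{and}\quad
I\triangleright J=i_1\dotsm i_{s-1}(i_s+j_1)j_2\dotsm j_t.
\]
We call a composition \emph{Fibonacci} if all its parts lie in $\{1,2\}$. The \emph{parity pattern} $\pi(I)$ is the Fibonacci composition obtained from $I$ by changing every odd part to $1$ and every even part to $2$. For instance, $\pi(4325)=2121$.

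\subsection{Commutative symmetric functions}
We follow Macdonald \cite{Mac95}. For any composition $I$, put $h_I=h_{i_1}h_{i_2}\dotsm$. A symmetric function is \emph{$h$-positive} if its coefficients in the basis $\{h_\lambda\}$ are nonnegative. The homogeneous component of degree $N$ of a series $f$ is denoted $(f)_N$. Let
\[
O=h_1+h_3+h_5+\dotsb,\qquad E=h_2+h_4+h_6+\dotsb,\qquad H=O+E.
\]
The plethysm $f\mapsto f[H]$ is an algebra homomorphism, and $h_1[H]=O+E$.

\begin{lemma}\label{lem:h2}
We have $h_2[H]=E(1+O+E)$.
\end{lemma}
\begin{proof}
Since $1+O+E=\prod_i(1-x_i)^{-1}$ and $1-O+E=\prod_i(1+x_i)^{-1}$, we find
\[
1+p_2[H]=\prod_i(1-x_i^2)^{-1}=(1+E)^2-O^2.
\]
Hence $2h_2[H]=H^2+p_2[H]=2E+2EO+2E^2$.
\end{proof}

\subsection{Rank-selected homology}
Let $P$ be a graded poset, and let $S$ be a finite set of ranks. Suppose that a group acts on the subposet $P_S$ of elements with ranks in $S$. For $T\subseteq S$, let $\alpha_T$ be the permutation character on the chains whose set of ranks is $T$. In particular, $\alpha_\emptyset$ is the trivial character. The Hopf trace formula gives the following, see \cite[Section~1]{Sta82}.

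\begin{proposition}[Stanley]\label{prop:hopf}
If the reduced homology of $P_S$ vanishes outside degree $\abs S-1$, then its character in that degree is $\sum_{T\subseteq S}(-1)^{\abs{S\setminus T}}\alpha_T$.
\end{proposition}

The hypothesis holds for every set of proper ranks of a bounded shellable poset \cite{Bjo80}. This applies to the geometric lattice $\Pi_N$. It also applies to $A^*_S$. Indeed, every interval of subword order is shellable by Bj\"orner \cite{Bjo90}, and $A^*_S$ is a rank selection of the interval below a sufficiently long word that contains all words of length $\max S$.

The poset $\Pi_N(0)$ is empty, so $\beta_{N,0}=h_N$. The next recurrence is from \cite{Sun94}. We include its short proof.

\begin{proposition}[Sundaram]\label{prop:rec}
For $k\ge1$ and $N>2k$,
\[
\beta_{N,k}+\beta_{N,\,k-1}=\bigl(\beta_{2k,\,k-1}[H]\bigr)_N.
\]
\end{proposition}
\begin{proof}
Let $\alpha_{N,T}$ be the Frobenius characteristic of the action on the chains of $\Pi_N$ whose set of block numbers is $T$. Let $T\subseteq\{2,4,\dots,2k-2\}$. A chain with block numbers $T\cup\{2k\}$ consists of a partition into $2k$ blocks, together with a chain of partitions of the set of these blocks. By the wreath product interpretation of plethysm \cite[Chapter~I, Appendix~A]{Mac95},
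\[
\alpha_{N,\,T\cup\{2k\}}=\bigl(\alpha_{2k,T}[H]\bigr)_N.
\]
Now apply \cref{prop:hopf} to $\beta_{N,k}$. The subsets containing $2k$ contribute $(\beta_{2k,\,k-1}[H])_N$, and the remaining subsets contribute $-\beta_{N,\,k-1}$.
\end{proof}

\subsection{Noncommutative symmetric functions}
The algebra $\NSym$ of Gelfand et al.\ \cite{GKLLRT95} is freely generated by elements $S_1,S_2,\dots$, where $S_i$ has degree $i$. The products $S^I=S_{i_1}S_{i_2}\dotsm$ form a basis. The homomorphism $\rho$ defined by $\rho(S^I)=h_I$ sends an element to its \emph{commutative image}. We allow infinite sums that are finite in each degree.

Let $\mathcal F$ be the subalgebra generated by $S_1$ and $S_2$. Define algebra homomorphisms $D$ and $\Omega$ on $\mathcal F$ by
\begin{align*}
D(S_1)&=S_1+S_2, & D(S_2)&=S_2(1+S_1+S_2),\\
\Omega(S_1)&=S_1+S_3+S_5+\dotsb, & \Omega(S_2)&=S_2+S_4+S_6+\dotsb.
\end{align*}
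Write $D=\sum_{m\ge0}D_m$, where $D_m$ raises degrees by $m$. Then $D_0$ is the identity. For any Fibonacci composition $J$,
\begin{equation}\label{fml:Omega}
\Omega(S^J)=\sum_{\pi(I)=J}S^I.
\end{equation}
Apart from $S^J$, every term of this sum has degree larger than $\abs J$ and of the same parity.

\begin{lemma}\label{lem:lift}
For any $f\in\mathcal F$, we have $\rho(f)[H]=\rho\,\Omega D(f)$. If $f$ is homogeneous of even degree, then the part of $\rho(f)[H]$ of even degree is
\[
\rho\,\Omega\bigl(D_0f+D_2f+D_4f+\dotsb\bigr).
\]
\end{lemma}
\begin{proof}
Both sides of the first formula are algebra homomorphisms in $f$. They agree on $S_1$ and $S_2$ by \cref{lem:h2}. The second statement holds since $\Omega$ preserves the parity of degrees.
\end{proof}

\subsection{Walks on Fibonacci compositions}
Let $J$ be a Fibonacci composition. A \emph{move} on $J$ is one of the following operations.
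\begin{itemize}
\item If $j_p=2$, then the \emph{insertion} at position $p$ places a new part $1$ immediately after $j_p$. Its label is $(0,p)$.
\item If $j_p=1$, then the \emph{promotion} at position $p$ changes $j_p$ to $2$. Its label is $(1,p)$.
\end{itemize}
Each move increases the size by one. Labels are compared lexicographically. A \emph{walk} is a sequence of moves, each applied to the result of the previous one. A \emph{run} of a walk is a maximal block of consecutive moves whose labels strictly increase. The lengths of the runs, in order, form the \emph{run composition} of the walk. For example, the walk
\[
2\xrightarrow{(0,1)}21\xrightarrow{(1,2)}22\xrightarrow{(0,1)}212\xrightarrow{(0,3)}2121
\]
has run composition $22$.

For any composition $I$, define a linear operator $W_I$ on $\mathcal F$ by
\[
W_I(S^J)=\sum S^{K},
\]
where the sum is over the walks from $J$ with run composition $I$, and $K$ is the end of the walk. Thus $W_\epsilon$ is the identity.

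\begin{lemma}\label{lem:ribbon}
Let $m\ge1$. Then $D_m=W_m$. Moreover, for any nonempty composition $I$,
\[
D_mW_I=W_{Im}+W_{I\triangleright m}.
\]
\end{lemma}
\begin{proof}
A walk from $J$ with strictly increasing labels consists of insertions from left to right, followed by promotions from left to right. Insertions create no parts $2$. Hence such a walk amounts to two choices: a set of parts $2$ of $J$, each of which is changed to $21$, and then a set of parts $1$ of the resulting composition, each of which is changed to $2$. Thus, independently of the other parts, a part $1$ of $J$ becomes $1$ or $2$, and a part $2$ becomes $2$, $21$ or $22$. This is the expansion of $D(S^J)$. Comparing degrees gives $D_m=W_m$.

It follows that $D_mW_I$ enumerates the walks with run composition $I$ followed by $m$ moves with increasing labels. These $m$ moves either form a new run or extend the last run. The two cases give $W_{Im}$ and $W_{I\triangleright m}$, respectively.
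\end{proof}

\cref{lem:ribbon} is the multiplication rule for the noncommutative ribbon Schur functions $R_I$ of \cite{GKLLRT95}. If we let $\NSym$ act on $\mathcal F$ from the right, with $S_m$ acting as $D_m$, then $R_I$ acts as $W_I$. In particular, every ribbon acts by a matrix with nonnegative entries.

For $k\ge1$ and a Fibonacci composition $J$, define
\begin{equation}\label{def:c}
c_k(J)=\#\{\text{walks from $2$ to $J$ with run composition $2^{k-1}m$, where $m\ge2$ is even}\}.
\end{equation}
Necessarily $m=\abs J-2k$. Put $c_0(2)=1$, and $c_0(J)=0$ for $J\ne2$. Let
\[
Y_k=\sum_Jc_k(J)S^J\quad(k\ge0)
\qquad\text{and}\qquad
Z_k=W_{2^{k-1}}(S_2)\quad(k\ge1).
\]
Then $Z_k$ is homogeneous of degree $2k$, and
\begin{equation}\label{fml:lowest}
Y_{k-1}=Z_k+\text{terms of even degree at least $2k+2$}.
\end{equation}

\begin{lemma}\label{lem:telescope}
For $k\ge1$, we have $D_0Z_k+D_2Z_k+D_4Z_k+\dotsb=Y_k+Y_{k-1}$.
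\end{lemma}
\begin{proof}
For $k=1$, both sides equal $S_2+S^{22}$. Let $k\ge2$. By \cref{lem:ribbon}, the left side equals
\[
\sum_{m=2,4,\dots}W_{2^{k-1}m}(S_2)
+\biggl(W_{2^{k-2}2}(S_2)+\sum_{m=2,4,\dots}W_{2^{k-2}(m+2)}(S_2)\biggr).
\]
The first sum is $Y_k$, and the expression in parentheses is $Y_{k-1}$.
\end{proof}

\section{Positive formulas for some rank-selected homology}\label{sec:formulas}

We first deal with the partition lattice, and then with subword order.

\subsection{Partitions with an even number of blocks}
The following formula proves \cref{conj:even}.

\begin{theorem}[Even numbers of blocks]\label{thm:even}
For $0\le k\le n-1$,
\[
\beta_{2n,k}=\sum_{I\vDash2n}c_k\bigl(\pi(I)\bigr)\,h_I,
\]
where $\pi(I)$ is the parity pattern of $I$ and $c_k$ is defined by \cref{def:c}. In particular, $\beta_{2n,k}$ is $h$-positive.
\end{theorem}
\begin{proof}
Let $G_k=\rho\,\Omega(Y_k)$. By \cref{fml:Omega}, the right side of the desired formula is $(G_k)_{2n}$. We show by induction on $k$ that
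\[
(G_k)_{2n}=\beta_{2n,k}\quad\text{for all $n>k$}.
\]
For $k=0$, this holds since $G_0=E$ and $\beta_{2n,0}=h_{2n}$.

Let $k\ge1$. By \cref{fml:Omega,fml:lowest}, the component of $G_{k-1}$ of degree $2k$ is $\rho(Z_k)$. The induction hypothesis then gives
\begin{equation}\label{fml:top}
\beta_{2k,\,k-1}=\rho(Z_k).
\end{equation}
By \cref{lem:lift,lem:telescope}, the part of $\beta_{2k,\,k-1}[H]$ of even degree is
\[
\rho\,\Omega(Y_k+Y_{k-1})=G_k+G_{k-1}.
\]
Let $n>k$. Using \cref{prop:rec} and the induction hypothesis once more, we obtain
\[
\beta_{2n,k}=(G_k+G_{k-1})_{2n}-\beta_{2n,\,k-1}=(G_k)_{2n}.\qedhere
\]
\end{proof}

For example, $Y_1=S^{22}$ and $Y_2=S^{2121}+2S^{222}+S^{2222}$. Hence
\[
\beta_{2n,1}=\sum_{i=1}^{n-1}h_{2i}h_{2n-2i}
\quad\text{and}\quad
\beta_{8,2}=6h_{422}+2h_{4211}+2h_{3221}+h_{2222}.
\]
The latter module has dimension $10080$. This agrees with the direct count $11907-1701-127+1$, since $\Pi_8(2)$ has $11907$ maximal chains and ranks of sizes $1701$ and $127$. The next case is
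\[
\sum_{n\ge4}\beta_{2n,3}=6E^4+12E^3O^2+E^2O^4+8E^5+12E^4O^2+3E^6.
\]

For $k=n-1$, \cref{thm:even} recovers Sundaram's \cref{def:b} and Joseph's theorem, in the following form.

\begin{corollary}\label{cor:top}
The integer $b_i(n)$ is the number of walks from $2$ with run composition $2^{n-1}$ that end at a composition having $i$ parts equal to $2$.
\end{corollary}
\begin{proof}
This is \cref{fml:top} for $k=n$.
\end{proof}

For instance, $\beta_{6,2}=h_2^2h_1^2+2h_2^3$ and $\beta_{8,3}=h_2^2h_1^4+12h_2^3h_1^2+6h_2^4$.

\subsection{The Young subgroups that occur}
\cref{thm:even} is free of cancellation, so the support of $\beta_{2n,k}$ can be read off from the walks. Let $C_k(a,b)$ be the sum of $c_k(J)$ over the Fibonacci compositions $J$ with $a$ parts $2$ and $b$ parts $1$.

\begin{theorem}[The support]\label{thm:support}
Let $1\le k\le n-1$. Let $\lambda$ be a partition of $2n$ with $a$ even parts and $b$ odd parts. Then
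\[
[h_\lambda]\,\beta_{2n,k}=\frac{a!\,b!}{\prod_jm_j(\lambda)!}\,C_k(a,b).
\]
This coefficient is positive if and only if
\begin{equation}\label{cond:support}
a\ge2,\qquad a+b\le2k,\qquad\text{and}\qquad 2a+b\ge2k+2.
\end{equation}
\end{theorem}
\begin{proof}
If $J$ has $a$ parts $2$ and $b$ parts $1$, then $\lambda$ has $a!\,b!/\prod_jm_j(\lambda)!$ rearrangements with parity pattern $J$. The formula follows from \cref{thm:even}.

Suppose that some walk is counted by $C_k(a,b)$. Its end has size $2a+b\ge2k+2$. Its first run has length at least $2$, and therefore is $2\to21\to22$. No move destroys a part $2$, so $a\ge2$. Just before the last run, the composition has size $2k$. If it has $i$ parts $2$, then it has $2k-i$ parts in all, and the last run contains at most $i$ insertions. Thus $a+b\le2k$.

Conversely, assume \eqref{cond:support}, and note that $b$ is even. If $k=1$, then $(a,b)=(2,0)$ and $C_1(2,0)=1$. Let $k\ge2$. Every composition reached from $2$ begins with the part $2$. The insertion at position $1$ has the smallest possible label, so it always starts a new run. Consider a walk that ends with $i$ parts $2$ and $g$ parts $1$. For any
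\[
1\le p\le i\quad\text{and}\quad 0\le q\le g+p,
\]
we can therefore append a new run with $p$ insertions and $q$ promotions. The result has $i+q$ parts $2$ and $g+p-q$ parts $1$.

Start with $2\to21\to22$, and append $k-2$ runs, each with $(p,q)=(2,0)$ or $(1,1)$. For every $2\le i\le k$, this produces a walk with run composition $2^{k-1}$ that ends with $i$ parts $2$ and $g=2k-2i$ parts $1$.

It remains to choose $i$ and the last run. Put $r=2k-a-b$. By \eqref{cond:support}, we have $0\le r\le a-2$. We also have $r\le k-1$, because $2(a+b)\ge2a+b\ge2k+2$. Take
\[
i=\max(2,\,r+1),\qquad p=i-r,\qquad q=a-i.
\]
Then $2\le i\le k$, $1\le p\le i$, $q\ge0$, and $g+p-q=b\ge0$. So this run can be appended. Its length $p+q=2a+b-2k$ is even and at least $2$, and it ends with $a$ parts $2$ and $b$ parts $1$. Hence $C_k(a,b)>0$.
\end{proof}

In particular, for $n\ge2$ we have $b_i(n)>0$ exactly when $2\le i\le n$.

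\subsection{Sets of odd size}
The parity assumption in \cref{conj:even} cannot be dropped for any $k$.

\begin{theorem}[Odd sizes]\label{thm:odd}
Let $k\ge1$, and let $N>2k$ be odd. Then
\[
[h_N]\,\beta_{N,k}=(-1)^k
\quad\text{and}\quad
[h_{N-1}h_1]\,\beta_{N,k}=(-1)^{k-1}.
\]
Consequently, for $2\le2k<N$, the function $\beta_{N,k}$ is $h$-positive if and only if $N$ is even.
\end{theorem}
\begin{proof}
Iterating \cref{prop:rec} gives
\[
\beta_{N,k}=(-1)^kh_N+\sum_{j=1}^k(-1)^{k-j}\bigl(\beta_{2j,\,j-1}[H]\bigr)_N.
\]
By \cref{lem:h2}, the term for $j=1$ is $(-1)^{k-1}(EO)_N$. For $j\ge2$, \cref{thm:support} shows that $\beta_{2j,\,j-1}$ is a polynomial in $h_1$ and $h_2$ divisible by $h_2^2$. Thus $\beta_{2j,\,j-1}[H]$ is a polynomial in $O$ and $E$ divisible by $E^2$. Its part of odd degree is divisible by $E^2O$, so it involves only functions $h_\lambda$ with at least three parts. This gives the two coefficients, one of which is $-1$. The last statement follows with \cref{thm:even}.
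\end{proof}

For example, $\beta_{5,2}=h_5-h_{41}-h_{32}+2h_{221}$.

\subsection{Subword order}
Here the recurrence is replaced by a product formula, and the labels can be written down directly. Let $\mathcal L$ be the set of integer sequences $a=(a_1,a_2,\dots)$ with $0\le a_i\le i$ for all $i$ and with finitely many nonzero entries. Let $\nu(a)$ be the number of nonzero entries, and let
\[
\Des(a)=\{i\colon a_i\ne0\text{ and }a_i\ge a_{i+1}\}.
\]
The position of the last nonzero entry lies in $\Des(a)$, so each set $S$ is the descent set of finitely many sequences. Denote by $t(m,d)$ the number of partitions of $\mathbb Z/m\mathbb Z$ into $d$ blocks such that $i$ and $i+1$ always lie in different blocks. Note that $t(m,1)=0$, and that $t(1,d)=0$. The next theorem proves \cref{conj:subword}.

\begin{theorem}[Subword order]\label{thm:subword}
Let $n\ge2$, and let $S$ be a nonempty finite set of positive integers. Let $V$ be the reflection representation of $\SG_n$. Then $\nu(a)\ge\abs S\ge1$ whenever $\Des(a)=S$, and
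\begin{align}
\label{fml:subword1}
M_S&\cong\bigoplus_{a\in\mathcal L,\ \Des(a)=S}V^{\otimes\nu(a)},\\
\label{fml:subword2}
\ch M_S+(-1)^{\abs S}s_{(n-1,1)}
&=\sum_{a\in\mathcal L,\ \Des(a)=S}\ \sum_{d=2}^nt\bigl(\nu(a),d\bigr)\,h_1^dh_{n-d}.
\end{align}
\end{theorem}
\begin{proof}
The inequality holds since $a_i\ne0$ for all $i\in\Des(a)$. Let $\sigma\in\SG_n$ fix exactly $f$ letters. The character of $V$ at $\sigma$ is $y=f-1$, and the words fixed by $\sigma$ are the words in these $f$ letters.

Suppose that $f\ge1$. By Chv\'atal and Sankoff \cite{CS75}, the number of words of length $q$ in $f$ letters that contain a given word $v$ of length $p\le q$ is
\[
L_{p,q}(y)=\sum_{j=0}^{q-p}\binom qjy^j.
\]
To see this, read a word from left to right. Compare each letter with the first unmatched letter of $v$, or with a fixed letter once $v$ is exhausted. The word contains $v$ exactly when at most $q-p$ comparisons fail, and each failure can occur in $y$ ways.

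For $T=\{t_1<\dots<t_r\}$, put $t_0=0$ and $L_T(y)=\prod_{i=1}^rL_{t_{i-1},t_i}(y)$. Then $\alpha_T(\sigma)=L_T(y)$. This remains true for $f=0$, because $L_{0,t_1}(y)=(1+y)^{t_1}$ makes both sides vanish when $T\ne\emptyset$.

We now interpret $L_T(y)$ by labels. A segment $a_{p+1}\dotsm a_q$ has no descent at the positions $p+1,\dots,q-1$ if and only if it consists of zeros followed by strictly increasing positive entries. If there are $j\le q-p$ positive entries, they can be any $j$-subset of $\{1,\dots,q\}$, since the bounds $a_i\le i$ then hold automatically. These segments therefore have generating function $L_{p,q}(y)$. Furthermore, if $\Des(a)\subseteq T$, then $a_i=0$ for all $i>t_r$. Hence
\[
L_T(y)=\sum_{\Des(a)\subseteq T}y^{\nu(a)}.
\]
By inclusion--exclusion, we obtain the polynomial identity
\begin{equation}\label{pf:subword}
\sum_{T\subseteq S}(-1)^{\abs{S\setminus T}}L_T(y)=\sum_{\Des(a)=S}y^{\nu(a)}.
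\end{equation}
By \cref{prop:hopf}, the left side is the character of $M_S$ at $\sigma$. This proves \cref{fml:subword1}.

Taking $y=-1$ in \cref{pf:subword} gives $\sum_{\Des(a)=S}(-1)^{\nu(a)}=(-1)^{\abs S}$. The character corresponding to the left side of \cref{fml:subword2} is therefore
\[
\sum_{\Des(a)=S}\bigl(y^{\nu(a)}+(-1)^{\nu(a)}y\bigr).
\]
The polynomial $y^m+(-1)^my$ counts the proper colorings of an $m$-cycle with $f=y+1$ colors, where a $1$-cycle is a loop. Thus
\[
y^m+(-1)^my=\sum_{d\ge2}t(m,d)\,f(f-1)\dotsm(f-d+1).
\]
The falling factorial counts the $d$-tuples of distinct letters fixed by $\sigma$. It vanishes for $d>n$, and otherwise it is the character with Frobenius characteristic $h_1^dh_{n-d}$. This proves \cref{fml:subword2}.
\end{proof}

For example, the sequences with descent set $\{1,3\}$ are $101$, $102$, $103$, $112$ and $113$, each followed by zeros. Hence $M_{\{1,3\}}\cong3V^{\otimes2}\oplus2V^{\otimes3}$, and for $n\ge3$,
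\[
\ch M_{\{1,3\}}+s_{(n-1,1)}=3h_1^2h_{n-2}+2h_1^3h_{n-3}.
\]
For $S=\{1,\dots,k\}$, the only sequence is $1^k$. In this case \cref{thm:subword} reduces to the theorem of Bj\"orner and Stanley that $M_S\cong V^{\otimes k}$, see \cite{Bjo90,Sun21}. The $h$-expansion of a single tensor power, used in the last step of the proof, also appears in \cite{Sun21}.

\appendix
\section{The top homology and alternating permutations}\label{sec:appendix}

Let $\des$ denote the number of descents of a permutation, and let
\[
A_n(t)=\sum_\sigma t^{1+\des(\sigma^{-1})},
\]
where $\sigma\in\SG_{2n-1}$ runs over the permutations with $\sigma_1<\sigma_2>\sigma_3<\dots>\sigma_{2n-1}$.

\begin{theorem}\label{thm:gamma}
For $n\ge1$, we have $A_n(t)=\sum_i2^{i-1}b_i(n)\,t^i(1+t)^{2n-2i}$.
\end{theorem}
\begin{proof}
Let $z_n(x,u)=\sum_ib_i(n)u^ix^{2n-2i}$, and give $x$ and $u$ the degrees $1$ and $2$. Take the alternating sum of \cref{lem:telescope} over all $k$, and pass to commutative images. By \cref{fml:top}, the series $F=\sum_{n\ge1}(-1)^{n-1}z_n$ satisfies
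\begin{equation}\label{pf:gamma}
F\bigl(w+\xi,\,w(1+w+\xi)\bigr)+F\bigl(w-\xi,\,w(1+w-\xi)\bigr)=2w.
\end{equation}
This equation has only one solution that is even in $x$, since $D_0$ is the identity and the other operators $D_m$ raise degrees. We shall construct that solution in a second way.

Let $a_n(j)$ be the number of words $v_1\le v_2>v_3\le\dots>v_{2n-1}$ in the letters $1,\dots,j$. Standardizing the words gives
\[
\sum_{j\ge1}a_n(j)t^j=\frac{A_n(t)}{(1-t)^{2n}}.
\]
Put $Q=(1-r)/(1+r)$. The generating function for alternating words, see \cite{Car73,GKLLRT95}, is
\[
\sum_{n\ge1}(-1)^{n-1}a_n(j)r^{2n-1}
=\frac{(1-r)^{-j}-(1+r)^{-j}}{(1-r)^{-j}+(1+r)^{-j}}
=\frac{1-Q^j}{1+Q^j}.
\]
It equals $\tanh(j\operatorname{artanh}r)$, so $a_n(j)$ is an odd polynomial in $j$ of degree at most $2n-1$.

Now put
\[
x=\frac{r(1+t)}{1-t},\qquad u=\frac{2r^2t}{(1-t)^2},\qquad\text{and}\qquad
y_n=2r^{2n}\sum_{j\ge1}a_n(j)t^j.
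\]
Then $r^2=x^2-2u$, and the derivation $\delta=rt\,\partial_t$ satisfies $\delta x=u$ and $\delta u=xu$. Since $y_n=r^{2n-1}a_n(\delta/r)\,x$, we see that $y_n$ is a polynomial in $x$ and $u$, homogeneous of degree $2n$. In particular, it is even in $x$. Let
\[
\widetilde F(x,u)=\sum_{n\ge1}(-1)^{n-1}y_n=2r\sum_{j\ge1}\frac{1-Q^j}{1+Q^j}\,t^j.
\]
Let $\hat x$ and $\hat u$ be obtained from $x$ and $u$ by replacing $t$ with $Qt$. Then
\[
\widetilde F(x,u)+\widetilde F(\hat x,\hat u)=2r\sum_{j\ge1}(1-Q^j)t^j=x-\hat x.
\]
Define $\xi$ and $w$ by $x=\xi+w$ and $\hat x=\xi-w$. A direct computation gives $\hat x(1+x)=x+r^2$. Together with $2u=x^2-r^2$ and $2\hat u=\hat x^2-r^2$, this yields
\[
u=w(1+w+\xi)\quad\text{and}\quad\hat u=w(1+w-\xi).
\]
The lowest terms of $\xi$ and $w$ in $r$ are $x$ and $u$, which are algebraically independent. So $\xi$ and $w$ satisfy no nontrivial power series relation. As $\widetilde F$ is even in its first argument, it is a solution of \cref{pf:gamma}. Hence $y_n=z_n(x,u)$ for all $n$. Multiplying by $(1-t)^{2n}/(2r^{2n})$ gives the desired formula.
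\end{proof}

For example, $A_3(t)=2t^2+12t^3+2t^4=2t^2(1+t)^2+8t^3$, in accordance with $b_2(3)=1$ and $b_3(3)=2$. The $\gamma$-positivity of $A_n(t)$ by itself is not new. It follows from the Schur $P$-positivity of staircase skew Schur functions \cite{AS12} and the theory of enriched $P$-partitions \cite{Ste97}. \cref{thm:gamma} shows that it is equivalent to Joseph's theorem, and \cref{cor:top} interprets the $\gamma$-coefficients by walks.

\begin{thebibliography}{99}

\bibitem{AS12}
F.~Ardila and L.~G. Serrano.
Staircase skew Schur functions are Schur $P$-positive.
\emph{J. Algebraic Combin.}, 36:409--423, 2012.

\bibitem{Bjo80}
A.~Bj\"orner.
Shellable and Cohen--Macaulay partially ordered sets.
\emph{Trans. Amer. Math. Soc.}, 260:159--183, 1980.

\bibitem{Bjo90}
A.~Bj\"orner.
The M\"obius function of subword order.
In \emph{Invariant Theory and Tableaux}, IMA Vol. Math. Appl. 19, pages 118--124. Springer, 1990.

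\bibitem{Car73}
L.~Carlitz.
Enumeration of up-down sequences.
\emph{Discrete Math.}, 4:273--286, 1973.

\bibitem{CS75}
V.~Chv\'atal and D.~Sankoff.
Longest common subsequences of two random sequences.
\emph{J. Appl. Probab.}, 12:306--315, 1975.

\bibitem{GKLLRT95}
I.~M. Gelfand, D.~Krob, A.~Lascoux, B.~Leclerc, V.~S. Retakh, and J.-Y. Thibon.
Noncommutative symmetric functions.
\emph{Adv. Math.}, 112:218--348, 1995.

\bibitem{GW26}
R.~S. Gonz\'alez D'Le\'on and M.~L. Wachs.
Weighted bond posets and a new chromatic symmetric function.
arXiv:2608.08692, 2026.

\bibitem{HH03}
P.~Hanlon and P.~Hersh.
Multiplicity of the trivial representation in rank-selected homology of the partition lattice.
\emph{J. Algebra}, 266:521--538, 2003.

\bibitem{HR17}
P.~Hersh and V.~Reiner.
Representation stability for cohomology of configuration spaces in $\mathbb R^d$.
\emph{Int. Math. Res. Not.}, 2017(5):1433--1486, 2017.

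\bibitem{Hik24}
T.~Hikita.
A proof of the Stanley--Stembridge conjecture.
arXiv:2410.12758, 2024.

\bibitem{Jos01}
B.~S. Joseph.
\emph{The Involution Principle and $h$-Positive Symmetric Functions}.
PhD thesis, MIT, 2001.

\bibitem{Mac95}
I.~G. Macdonald.
\emph{Symmetric Functions and Hall Polynomials}.
Oxford Univ. Press, 2nd edition, 1995.

\bibitem{Sta82}
R.~P. Stanley.
Some aspects of groups acting on finite posets.
\emph{J. Combin. Theory Ser. A}, 32:132--161, 1982.

\bibitem{Ste97}
J.~R. Stembridge.
Enriched $P$-partitions.
\emph{Trans. Amer. Math. Soc.}, 349:763--788, 1997.

\bibitem{Sun94}
S.~Sundaram.
The homology representations of the symmetric group on Cohen--Macaulay subposets of the partition lattice.
\emph{Adv. Math.}, 104:225--296, 1994.

\bibitem{Sun16}
S.~Sundaram.
Some problems arising from partition poset homology.
In \emph{The Mathematical Legacy of Richard P. Stanley}. Amer. Math. Soc., 2016.

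\bibitem{Sun21}
S.~Sundaram.
The reflection representation in the homology of subword order.
\emph{Algebr. Comb.}, 4:879--907, 2021.

\bibitem{Vai26}
A.~Vailaya.
Proper circular arc graphs are $e$-positive.
arXiv:2609.33124, 2026.

\bibitem{WW26}
D.~G.~L. Wang and W.~Z.~Y. Wang.
Schur positivity of three-legged spiders.
arXiv:2610.03464, 2026.

\bibitem{WZ24}
D.~G.~L. Wang and J.~Z.~F. Zhou.
A composition method for neat formulas of chromatic symmetric functions.
arXiv preprint, 2024.

\end{thebibliography}
\end{document}
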